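# Nondeterministic State Complexity Is PSPACE-Hard to Approximate, Even from the Syntactic Monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is PSPACE-hard to decide whether a regular language has a nondeterministic acceptor with at most $n^\varepsilon$ states or requires at least $n^{1-\varepsilon}$ states. This holds when the input is an $n$-state deterministic automaton over two letters. It also holds when the input is an $n$-element aperiodic syntactic monoid, listed in full, over an unrestricted alphabet. Consequently, unless the polynomial hierarchy equals PSPACE, no invariant of the syntactic monoid and its accepting set that is computable in that hierarchy is polynomially related to the size of minimal nondeterministic automata. For deterministic automata we also obtain the optimal inapproximability ratio, up to polylogarithmic factors, under a worst-case assumption.

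## 1 Introduction

The minimal deterministic finite automaton (dfa) and the syntactic monoid of a regular language $L$ are canonical and well understood. Nothing comparable is known for its smallest *nondeterministic* finite automata (nfas). Their number of states, $\mathrm{ns}(L)$, is PSPACE-complete to compute from a dfa, as shown by Jiang and Ravikumar [9]. Much research has therefore sought more accessible substitutes, such as biclique covers [6, 10] and atomic nfas [2]. Myers, Milius and Urbat [14] described $\mathrm{ns}(L)$ through boolean representations of the free monoid. Passing to the syntactic monoid gave them the *nondeterministic syntactic complexity* $\mathrm{n}\mu(L)$, which equals $\mathrm{ns}(L)$ on many natural classes of languages. Myers and Urbat [15] then showed that computing $\mathrm{n}\mu(L)$ from a monoid is only NP-complete.

Behind this work lies a general question: does *some* easily verified structure determine $\mathrm{ns}(L)$, at least approximately? The known hardness results leave room for a positive answer. The reduction of [9] concerns the exact optimum, and its input is a dfa, whose syntactic monoid may be exponentially larger. For approximation from an $n$-state dfa, Gruber and Holzer [7] proved NP-hardness of the ratio $n^{1/3-\varepsilon}$. The bound of Chalermsook et al. [3] for biclique covers raises this to $n^{1-\varepsilon}$ over growing alphabets. Gramlich and Schnitger [5] excluded the ratio $\sqrt n/\mathrm{polylog}\,n$ for states, and $n/\mathrm{polylog}\,n$ for transitions, under a cryptographic assumption. All of this is compatible with an NP-computable invariant that stays within a constant factor of $\mathrm{ns}(L)$.

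This paper answers the question negatively, under standard complexity assumptions. We begin with deterministic automata. Throughout, $\varepsilon>0$ is an arbitrarily small constant.

**Theorem.** *Given an $n$-state dfa for a language $L\subseteq\{0,1\}^*$, it is PSPACE-hard to distinguish $\mathrm{ns}(L)\le n^\varepsilon$ from $\mathrm{ns}(L)\ge n^{1-\varepsilon}$. Unless $\mathrm{PSPACE}\subseteq\mathrm{SUBEXP}$, there is a constant $b$ such that $\mathrm{ns}(L)$ cannot be approximated within $n/(\log n)^b$ in polynomial time.*

Returning the minimal dfa achieves the ratio $O(n/\log n)$, so this trivial algorithm is essentially optimal. The proof is short and uses fingerprints. It hides a PSPACE computation in the transition monoid of the dfa, however, and so it says nothing about algebraic methods that are handed this monoid. Our main result shows that the hardness remains when the whole monoid is known.

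**Theorem.** *Given the syntactic monoid of a star-free language $L$, with $n$ elements, it is PSPACE-hard to distinguish $\mathrm{ns}(L)\le n^\varepsilon$ from $\mathrm{ns}(L)\ge n^{1-\varepsilon}$.*

Since $\mathrm{ns}(L)\le n$, the gap is as wide as possible up to $\varepsilon$. Here the alphabet is part of the input; for regular languages over two letters we obtain the gap $n^\varepsilon$ versus $n^{1/3-\varepsilon}$. To our knowledge, not even the exact problem was known to be PSPACE-hard for monoids. In Section 5 we deduce that, unless the polynomial hierarchy equals PSPACE, every class of nfas and every lower bound method with efficiently checkable certificates misses the optimum by a factor $n^{1-\varepsilon}$ on some languages.

## 2 Preliminaries

*Automata.* An nfa may have several initial states. We write $p\xrightarrow{w}p'$ if some path from $p$ to $p'$ is labelled by $w$. An nfa is *universal* if it accepts every word. Dfas are complete, and logarithms have base $2$.

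*Monoids.* The *syntactic congruence* of $L\subseteq\Sigma^*$ is given by $x\equiv_L x'$ iff $yxy'\in L\Leftrightarrow yx'y'\in L$ for all $y,y'\in\Sigma^*$. Its quotient is the *syntactic monoid* $\mathsf{syn}(L)$. As an input, $\mathsf{syn}(L)$ consists of its multiplication table, the classes of the letters, and the set of classes contained in $L$. These data yield dfas with $|\mathsf{syn}(L)|$ states for $L$ and for its reverse. By the theorems of Schützenberger and of McNaughton and Papert, $L$ is star-free iff it is first-order definable iff $\mathsf{syn}(L)$ is aperiodic [16].

*Complexity.* We write PH for the polynomial hierarchy and put $\mathrm{SUBEXP}=\bigcap_{\delta>0}\mathrm{DTIME}(2^{N^\delta})$. Let $L$ be given by a dfa with $n$ states or a monoid with $n$ elements. The *$(f(n),g(n))$-gap problem* asks whether $\mathrm{ns}(L)\le f(n)$ or $\mathrm{ns}(L)\ge g(n)$, under the promise that one of the two holds. Hardness refers to polynomial-time many-one reductions. We use two PSPACE-complete problems over $\Gamma=\{0,1\}$:

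- Given dfas $A_1,\dots,A_r$, is $\bigcup_iL(A_i)=\Gamma^*$? (Kozen [12].)
- Given an nfa in which all states are initial and final, is it universal? In other words, does every word label a path? (Kao, Rampersad and Shallit [11].)

## 3 Inapproximability from Deterministic Automata

Like Jiang and Ravikumar [9], we reduce from Kozen's problem. To create a gap, we combine it with fingerprints modulo primes [4, 13]. An nfa needs exponentially many states to check that two numbers are equal, but few states to check that they are congruent modulo a small prime. We arrange that the cheap test suffices precisely when the given union is universal.

**Construction 3.1.** Let $A_1,\dots,A_r$ be dfas over $\Gamma$ with disjoint state sets and $m\ge2$ states in total. Let $\pi_1<\dots<\pi_r$ be the first $r$ primes greater than $m$. Since $r\le m$, we have $\pi_r=O(m\log m)$. For $t\ge1$, read words $x,y\in\Gamma^t$ as binary numbers, and let $L_t$ consist of all $xyz$ with $x,y\in\Gamma^t$ and $z\in\Gamma^*$ such that
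$$x=y,\qquad\text{or}\qquad \pi_i\mid x-y\ \text{ and }\ z\in L(A_i)\ \text{ for some } i.$$

**Proposition 3.2.**

1. *A dfa for $L_t$ with between $2^t$ and $6t\,2^t$ states can be computed in time polynomial in $m$ and $2^t$.*
2. *If $\bigcup_iL(A_i)=\Gamma^*$, then $\mathrm{ns}(L_t)=O(t\,m^2\log m)$.*
3. *Otherwise $\mathrm{ns}(L_t)\ge2^t$.*

*Proof.* (1) While reading $xy$, the dfa stores its position and an integer $d$ with $|d|<2^t$. It adds the weighted bits of $x$ to $d$ and subtracts those of $y$. This takes between $2^t$ and $4t\,2^t$ states and ends with $d=x-y$. If $d=0$, the dfa enters an accepting sink. Otherwise it runs in parallel all $A_i$ with $\pi_i\mid d$, and accepts if one of them does.

Let $c$ be the largest integer with $(m+1)^c\le 2^t$. A nonzero $d$ is divisible by at most $c$ of the primes $\pi_i$. So the parallel simulation stores a set of at most $c$ states, and there are at most $(m+1)^c\le2^t$ such sets.

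(2) Every $z$ lies in some $L(A_i)$, so the clause $x=y$ is redundant. Thus $L_t$ is the union, over $i$, of the languages $\{xyz:\pi_i\mid x-y,\ z\in L(A_i)\}$. The $i$th of these has an automaton with $2t\pi_i+|A_i|$ states.

(3) Choose $z$ outside all $L(A_i)$. Then $xyz\in L_t$ iff $x=y$, and we apply the fooling set argument [1]. In an nfa for $L_t$, fix an accepting run on $xxz$ for each $x$, and consider its state after $t$ letters. If these states coincided for some $x\ne y$, the nfa would accept $xyz$. ∎

**Theorem 3.3.** *Let $0<\varepsilon<1/2$, and consider $n$-state dfas over $\{0,1\}$.*

1. *The $(n^\varepsilon,n^{1-\varepsilon})$-gap problem is PSPACE-hard.*
2. *Unless $\mathrm{PSPACE}\subseteq\mathrm{SUBEXP}$, there is a constant $b$ such that the $\big((\log n)^b,\ n/(6\log n)\big)$-gap problem has no polynomial-time algorithm.*

*Proof.* By adding unreachable states we may assume that $m$ exceeds any given constant. The dfa of Proposition 3.2 satisfies $t\le\log n$ and $2^t\ge n/(6\log n)$. So $\mathrm{ns}(L_t)\le tm^3$ in the universal case, and $\mathrm{ns}(L_t)\ge n/(6\log n)$ otherwise.

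(1) Take $t=\lceil c\log m\rceil$ for an integer constant $c\geq 4/\varepsilon$. The reduction runs in polynomial time. For large $m$ we have $tm^3\le m^4\le n^\varepsilon$ and $n/(6\log n)\ge n^{1-\varepsilon}$.

(2) Suppose that there is an algorithm for every $b$. Given a rational $\delta>0$, take $t=\lceil m^\delta\rceil$ and $b\ge1+3/\delta$. Then $tm^3\le t^b\le(\log n)^b$, so Kozen's problem is solvable in time $2^{O(m^\delta)}$. As $\delta$ is arbitrary, $\mathrm{PSPACE}\subseteq\mathrm{SUBEXP}$. ∎

**Remark 3.4.**

1. Part (2) excludes the approximation ratio $n/(\log n)^{b+2}$. The minimal dfa achieves $O(n/\log n)$, because it has at most $2^{\mathrm{ns}(L)}$ states.
2. Over two letters, the least number of transitions of an nfa for $L$ lies between $(\mathrm{ns}(L)-1)/2$ and $2\,\mathrm{ns}(L)^2$. So the same inapproximability ratios hold for transitions, after adjusting $\varepsilon$ and $b$.

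## 4 Inapproximability from Syntactic Monoids

The syntactic monoid of $L_t$ has to follow all the $A_i$ at once, and is in general exponentially large. We now construct a language whose definition inspects only paths of length at most two in a given nfa $A$. This keeps the monoid small. Nevertheless, the language will have a small nfa only if $A$ has a path for every word.

**Notation 4.1.** Fix a constant $h\ge1$. Let $A$ be an nfa over $\Gamma$ with state set $Q$ and $m=|Q|\ge2$, in which all states are initial and final. Let $q\ge m^h$ be a power of two, and identify the tuples in $Q^h$ with distinct elements of the field $\mathbb F_q$.

A *colour* is a polynomial over $\mathbb F_q$ of degree at most $h$. Let $C$ be the set of colours and put
$$K=|C|=q^{h+1}.$$
We write $g_0,\dots,g_h$ for the coefficients of $g\in C$. Two distinct colours agree on at most $h$ elements of $Q^h$.

For $a\in\Gamma$ and $1\le i\le h$, let $a^{(i)}$ be a new letter, called a *separator of level $i$*. Put $\Sigma_0=C$, $\Sigma_i=\Sigma_{i-1}\cup\{0^{(i)},1^{(i)}\}$ and $\Sigma=\Sigma_h$.

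**Definition 4.2.**

1. Every word over $\Sigma$ factorizes uniquely as $u_0b_1u_1\cdots b_ru_r$ with separators $b_j$ and possibly empty words $u_j\in C^*$, its *leaves*. A leaf is *dirty* if it contains two different colours. A word is *dirty* if it has a dirty leaf, and *clean* otherwise.
2. For $i\ge1$, every $w\in\Sigma_i^*$ factorizes uniquely as
$$w=w_0\,a_1^{(i)}\,w_1\cdots a_\ell^{(i)}\,w_\ell\qquad\text{with } w_t\in\Sigma_{i-1}^*.$$
The $w_t$ are its *blocks* at level $i$. The *window* of $w_t$ is the interval $\{t-1,t,t+1\}\cap\{0,\dots,\ell\}$.

**Definition 4.3.** For $0\le i\le h$ and $s\in Q^{h-i}$, define $P_i(s)\subseteq\Sigma_i^*$ by induction.

1. $P_0(s)$ consists of the words in $C^*$ all of whose letters take the same value at $s$.
2. Let $i\ge1$ and let $w\in\Sigma_i^*$ be factorized into blocks. An interval $J\subseteq\{0,\dots,\ell\}$ is *$s$-passable* if there are states $p_t\in Q$, for $t\in J$, such that
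$$w_t\in P_{i-1}(s,p_t)\ \ \text{for } t\in J,\qquad p_{t-1}\xrightarrow{a_t}p_t\ \text{ in } A\ \ \text{whenever } t-1,t\in J.$$
The word $w$ lies in $P_i(s)$ iff it is clean or the window of some dirty block is $s$-passable.

We put $S_i(w)=\{s\in Q^{h-i}:w\in P_i(s)\}$. Since $Q^0$ has one element, there is a single language $P_h$ at the top level. Finally, let
$$L=P_h\cup L_{\mathrm{many}}\cup L_{\mathrm{mix}}.$$
Here $L_{\mathrm{many}}$ consists of the words with more than $2^h$ dirty leaves, and $L_{\mathrm{mix}}$ of the words with two nonempty leaves that begin with different colours.

Note that every clean word of $\Sigma_i^*$ lies in every $P_i(s)$.

**Remark 4.4.** Informally, an nfa for $L$ must accept all clean words, but with fewer than $K$ states it cannot verify that a leaf is clean. It can only compare the colours at a few points. If $A$ is universal, one point per leaf suffices, namely the one obtained by following a path of $A$ at each level. Otherwise the nfa must at some moment switch between paths, and there it needs an additional point. Each level forces one more point, and $h+1$ points cost $q^{h+1}$ states. The languages $L_{\mathrm{many}}$ and $L_{\mathrm{mix}}$ serve only to shrink the monoid.

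The next two propositions make this precise. Call an nfa over $\Sigma$ *linear* if, for any two states, the set of colours labelling a transition from the first to the second has the form $\{g:(\lambda(g),\lambda'(g))\in R\}$, where $\lambda,\lambda'\colon C\to\mathbb F_q$ are linear forms and $R\subseteq\mathbb F_q^2$. This property will be needed only for the passage to two letters.

**Proposition 4.5.** *If $A$ is universal, then $L$ is accepted by a linear nfa with at most $c_hm^hq^2$ states, where $c_h$ depends only on $h$.*

*Proof.* Let $D_i(s)$ be the set of dirty words in $P_i(s)$. We show by induction that $P_i(s)$ and $D_i(s)$ have nfas over $\Sigma_i$ with at most $(5m)^i(h+2)q^2$ states.

(1) *Level $0$.* The nfa for $P_0(s)$ has the states $v\in\mathbb F_q$, all initial and final, with a $g$-loop at $v$ iff $g(s)=v$.

A word in $C^*$ is dirty iff two adjacent letters differ in some coefficient. This is checked by an nfa $B$ with an initial state $\alpha$, a final state $\omega$, and states $(j,v)$ for $0\le j\le h$ and $v\in\mathbb F_q$. The states $\alpha$ and $\omega$ loop on all colours. The other transitions are $\alpha\xrightarrow{g}(j,g_j)$, and $(j,v)\xrightarrow{g}\omega$ for $g_j\ne v$.

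The product of these two automata accepts $D_0(s)$ and has at most $(h+2)q^2$ states.

(2) *The languages $D_i(s)$.* Suppose that $k$ states suffice at level $i-1$. To *link* two families of automata indexed by $Q$ means the following: whenever $p\xrightarrow{a}p'$ in $A$, we add $a^{(i)}$-transitions from the final states of the $p$th automaton of the first family to the initial states of the $p'$th automaton of the second.

Take a left, a middle and a right family, accepting $P_{i-1}(s,p)$, $D_{i-1}(s,p)$ and $P_{i-1}(s,p)$ respectively. Link left to middle and middle to right. Add two states $\alpha,\omega$ that loop on all of $\Sigma_i$. On both separators of level $i$, let $\alpha$ move to the initial states of the left family, and let the final states of the right family move to $\omega$.

The initial states are $\alpha$ and those of the left and middle families. The final states are $\omega$ and those of the middle and right families. An accepting run reads one dirty block in the middle family and verifies that its window is $s$-passable. So this nfa accepts $D_i(s)$, with at most $3mk+2$ states.

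(3) *The languages $P_i(s)$.* Let $R_i(s)$ be the set of words for which the entire interval $\{0,\dots,\ell\}$ is $s$-passable. Linking a family for the languages $P_{i-1}(s,p)$ to itself gives an nfa for $R_i(s)$ with at most $mk$ states. We claim that
$$P_i(s)=R_i(s)\cup D_i(s).$$
A dirty word of $R_i(s)$ lies in $P_i(s)$, because subintervals of passable intervals are passable. A clean word lies in $R_i(s)$: by universality $a_1\cdots a_\ell$ labels a path of $A$, and clean blocks belong to every $P_{i-1}(s,p)$. This proves the claim, so $4mk+2\le5mk$ states suffice.

(4) *The remaining languages.* For $L_{\mathrm{many}}$, take $2^h+1$ copies of $B$ whose states $\alpha,\omega$ loop on all of $\Sigma$. Let every separator lead from the state $\omega$ of each copy to the state $\alpha$ of the next. The first $\alpha$ is initial and the last $\omega$ is final.

For $L_{\mathrm{mix}}$, take states $\alpha,\omega,(j,v)$ that loop on all of $\Sigma$, and further states $\alpha',(j,v)'$. Every separator leads from $\alpha$ to $\alpha'$ and from $(j,v)$ to $(j,v)'$. Add $\alpha'\xrightarrow{g}(j,g_j)$, and $(j,v)'\xrightarrow{g}\omega$ for $g_j\ne v$. The states $\alpha,\alpha'$ are initial and $\omega$ is final.

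Both automata have $O(q)$ states for fixed $h$. The disjoint union of the nfas for $P_h$, $L_{\mathrm{many}}$ and $L_{\mathrm{mix}}$ accepts $L$. It is linear, since each transition tests at most one value $g(s)$ and one coefficient $g_j$. ∎

**Proposition 4.6.** *If $A$ is not universal, then $\mathrm{ns}(L)\ge K$.*

*Proof.* Let $a_1\cdots a_\ell$ label no path of $A$; note that $\ell\ge1$. Suppose that an nfa $N$ with $k<K$ states accepts $L$.

(1) *A clean word.* Say that a state $\sigma$ of $N$ *cycles on* a colour $g$ if $\sigma\xrightarrow{g^r}\sigma$ for some $r\ge1$. At most $k$ colours are the only colour on which some state cycles. Hence there is a colour $f$ such that every state cycling on $f$ also cycles on another colour. Put
$$y_0=f^{k+1},\qquad y_i=y_{i-1}\,a_1^{(i)}\,y_{i-1}\cdots a_\ell^{(i)}\,y_{i-1}\quad(1\le i\le h).$$
These words are clean. We prove the following by induction on $i$.

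*Claim. Whenever $\sigma\xrightarrow{y_i}\tau$ in $N$, there is a word $w\in\Sigma_i^*$ with $\sigma\xrightarrow{w}\tau$ such that*

- *(a) every leaf of $w$ begins with $f$;*
- *(b) $w$ has at least one and at most $2^i$ dirty leaves;*
- *(c) $|S_i(w)|\le h-i$.*

(2) *Base case.* In a run on $y_0$, two of the states reached after $1,\dots,k+1$ letters coincide. This state cycles on $f$, and hence on some $g\ne f$. Inserting a $g$-cycle gives a run from $\sigma$ to $\tau$ on a dirty leaf $w$ that begins with $f$. The set $S_0(w)=\{s:f(s)=g(s)\}$ has at most $h$ elements.

(3) *Induction step.* Let $i\ge1$ and put $d=h-i+1\ge1$. Fix a run from $\sigma$ to $\tau$ on $y_i$. Apply the induction hypothesis to its segment on each of the $\ell+1$ blocks. This gives replacement words $w_0,\dots,w_\ell$, and the sets
$$Y_t=S_{i-1}(w_t)\subseteq Q^{h-i}\times Q$$
have at most $d$ elements each.

For $1\le t\le\ell$, let $v_t$ arise from $y_i$ by replacing the blocks $t-1$ and $t$ with $w_{t-1}$ and $w_t$. Then $\sigma\xrightarrow{v_t}\tau$, and $v_t$ satisfies (a) and (b). Its only dirty blocks are $w_{t-1}$ and $w_t$, and both of their windows contain $\{t-1,t\}$. Therefore
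$$s\in S_i(v_t)\ \Longrightarrow\ (s,p)\in Y_{t-1}\ \text{ and }\ (s,p')\in Y_t\ \text{ for some transition } p\xrightarrow{a_t}p'\text{ of }A.\tag{4.1}$$

Suppose that no $v_t$ satisfies (c), so that $|S_i(v_t)|\ge d$ for all $t$. Let $X_t$ be the projection of $Y_t$ to $Q^{h-i}$. By (4.1) we have $S_i(v_t)\subseteq X_{t-1}\cap X_t$, while $|X_t|\le|Y_t|\le d$ for all $t$. So all the sets $X_t$ and $S_i(v_t)$ are equal to one set $X$ with $d$ elements, and every projection $Y_t\to X$ is bijective.

Choose $s\in X$, and let $p_t$ be the unique state with $(s,p_t)\in Y_t$. By (4.1),
$$p_0\xrightarrow{a_1}p_1\xrightarrow{a_2}\cdots\xrightarrow{a_\ell}p_\ell$$
is a path of $A$, contrary to the choice of $a_1\cdots a_\ell$. This proves the claim.

(4) *Conclusion.* Since $y_h$ is clean, $N$ accepts it. Applying the claim to an accepting run, we obtain a word $w$ accepted by $N$. By (a), (b) and (c), it lies in none of $L_{\mathrm{mix}}$, $L_{\mathrm{many}}$ and $P_h$. This is a contradiction. ∎

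It remains to bound the monoid. The essential point is that the exponent $e_h$ below does not depend on $q$.

**Proposition 4.7.** *The language $L$ is star-free, and*
$$K\le|\mathsf{syn}(L)|\le K\,m^{e_h}$$
*for a constant $e_h$ depending only on $h$. For fixed $h$, the monoid can be computed from $A$ in time polynomial in $q$.*

*Proof (Sketch).* A factor with many dirty leaves, or with leaves beginning with different colours, is accepted in every context. In any other factor the clean stretches can be shortened to bounded length. What remains is one colour, a bounded number of separators, and a bounded number of subsets of $Q^h$ of size at most $h$. The full proof is in the Appendix. ∎

We can now prove the main result.

**Theorem 4.8.** *Let $0<\varepsilon<1/2$. For star-free languages given by their syntactic monoids, the $(n^\varepsilon,n^{1-\varepsilon})$-gap problem is PSPACE-hard.*

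*Proof.* Fix $h$ with $3/(h+1)\le\varepsilon$, and assume $c_h\geq 1$. Given $A$, let $q$ be the least power of two with $q\ge c_h\,m^{\max(h,e_h)}$. Then $q$ is polynomial in $m$. By Proposition 4.7 we can compute $\mathsf{syn}(L)$ in polynomial time, and its size satisfies
$$q^{h+1}\le n\le q^{h+2}.$$
If $A$ is universal, Proposition 4.5 gives $\mathrm{ns}(L)\le q^3\le n^\varepsilon$. Otherwise Proposition 4.6 gives $\mathrm{ns}(L)\ge q^{h+1}\ge n^{1-1/(h+2)}\ge n^{1-\varepsilon}$. ∎

By enlarging $q$, we may also require $n$ to exceed any prescribed constant. The alphabet can be reduced to two letters at some cost in the exponent.

**Theorem 4.9.** *Let $0<\varepsilon<1/6$. For regular languages over $\{0,1\}$ given by their syntactic monoids, the $(n^\varepsilon,n^{1/3-\varepsilon})$-gap problem is PSPACE-hard.*

*Proof (Sketch).* Encode $\Sigma$ by a self-synchronizing binary code. The monoid must additionally record a partial codeword at each end of a factor, which costs a factor of about $K^2$. A linear nfa can evaluate its tests bit by bit, and so stays small. The full proof is in the Appendix. ∎

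## 5 Applications

### 5.1 Exact minimization

Given a monoid and a number $k$, it is NP-complete to decide whether the language has a *subatomic* nfa with $k$ states, that is, one whose states accept unions of syntactic classes [15]. For unrestricted nfas we obtain:

**Corollary 5.1.** *Deciding $\mathrm{ns}(L)\le k$, given $\mathsf{syn}(L)$ and $k$, is PSPACE-complete, even over two letters. The same holds when $L$ is given by dfas for $L$ and its reverse.*

*Proof.* Hardness follows from Theorem 4.9, since both dfas are computable from the monoid. For the upper bound, guess an nfa no larger than the input dfa or monoid, and test equivalence in polynomial space. ∎

### 5.2 Limits of structural approaches

Call a map $\nu$ from regular languages to natural numbers *certifiable* if deciding $\nu(L)\le k$, given $\mathsf{syn}(L)$ and $k$, lies in PH. This is a generous notion: it allows any fixed number of quantifier alternations over objects of size polynomial in the monoid and the alphabet.

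**Theorem 5.2.** *Assume $\mathrm{PH}\ne\mathrm{PSPACE}$. Let $\nu$ be certifiable, let $0<\varepsilon<1/2$, and write $n=|\mathsf{syn}(L)|$.*

1. *If $\nu\ge\mathrm{ns}$, there are star-free languages with arbitrarily large $n$ such that $\mathrm{ns}(L)\le n^\varepsilon$ and $\nu(L)\ge n^{1-\varepsilon}$.*
2. *If $\nu\le\mathrm{ns}$, there are star-free languages with arbitrarily large $n$ such that $\nu(L)\le n^\varepsilon$ and $\mathrm{ns}(L)\ge n^{1-\varepsilon}$.*
3. *There is no polynomial $p$ with $\mathrm{ns}(L)\le p(\nu(L))$ and $\nu(L)\le p(\mathrm{ns}(L))$ for all $L$. This holds even for languages over two letters.*

*Proof.* We may assume that $\varepsilon$ is rational. If (1) fails, the test $\nu(L)<n^{1-\varepsilon}$ solves the gap problem of Theorem 4.8 for all large $n$. If (2) fails, so does the test $\nu(L)\le n^\varepsilon$.

For (3), we may assume that $p$ has nonnegative integer coefficients. Choose a rational $0<\delta<1/6$ with $p(p(\lceil n^\delta\rceil))<n^{1/3-\delta}$ for large $n$. Then the test $\nu(L)\le p(\lceil n^\delta\rceil)$ solves the $(n^\delta,n^{1/3-\delta})$-gap problem of Theorem 4.9 for all large $n$.

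In each case a PSPACE-hard problem lies in PH. ∎

**Example 5.3 (Structured acceptors).** Let $\mathcal N$ be a class of nfas containing the minimal dfas. Suppose that the statement "$N\in\mathcal N$ and $N$ accepts $L$" can be checked in PH from $N$ and $\mathsf{syn}(L)$. Then the least size of an acceptor in $\mathcal N$ is a certifiable upper bound for $\mathrm{ns}$, so part (1) applies. By [15], the least sizes of atomic and of subatomic nfas are certifiable; the latter is $\mathrm{n}\mu(L)$ [14]. Under the assumption of Theorem 5.2, no enlargement of these classes that retains such certificates can be polynomially close to optimal.

**Example 5.4 (Lower bound methods).** Fooling sets and biclique covers of the dependency relation [6] give certifiable lower bounds, since that relation is read off the multiplication table. For these methods, large gaps are known unconditionally [6, 8]. Part (2) shows that, under the same assumption, every certifiable refinement of them also fails by an almost linear factor.

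## 6 Conclusion and Future Work

We have shown that the size of a minimal nfa is PSPACE-hard to approximate within $n^{1-\varepsilon}$, both from a dfa and from the syntactic monoid. Unless $\mathrm{PH}=\mathrm{PSPACE}$, a structure theory of nondeterministic minimality with efficiently checkable certificates must therefore restrict the languages it treats, and restricting to star-free languages is not enough.

Two quantitative questions remain. For monoids over two letters we reach only the exponent $1/3$, and we do not know the true threshold. Moreover, our gap for dfas is as large as polylogarithmic versus almost linear, whereas for monoids it is $k$ versus $k^c$ for an arbitrary constant $c$. It is open whether the larger gap is also hard for monoids.

On the algebraic side, it would be interesting to classify the varieties of finite monoids for which minimal nfas admit certificates in NP. Cyclic groups give a positive example [14, 15], while Theorem 4.8 makes aperiodic monoids a negative one unless $\mathrm{NP}=\mathrm{PSPACE}$.

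## References

1. Birget, J.-C.: Intersection and union of regular languages and state complexity. Inf. Process. Lett. 43(4), 185–190 (1992)
2. Brzozowski, J., Tamm, H.: Theory of átomata. Theor. Comput. Sci. 539, 13–27 (2014)
3. Chalermsook, P., Heydrich, S., Holm, E., Karrenbauer, A.: Nearly tight approximability results for minimum biclique cover and partition. In: Proc. ESA (2014)
4. Freivalds, R.: Probabilistic machines can use less running time. In: Proc. IFIP Congress, pp. 839–842 (1977)
5. Gramlich, G., Schnitger, G.: Minimizing nfa's and regular expressions. J. Comput. Syst. Sci. 73(6), 908–923 (2007)
6. Gruber, H., Holzer, M.: Finding lower bounds for nondeterministic state complexity is hard. In: Proc. DLT, pp. 363–374 (2006)
7. Gruber, H., Holzer, M.: Inapproximability of nondeterministic state and transition complexity assuming P ≠ NP. In: Proc. DLT, pp. 205–216 (2007)
8. Hromkovič, J., Petersen, H., Schnitger, G.: On the limits of the communication complexity technique for proving lower bounds on the size of minimal NFA's. Theor. Comput. Sci. 410, 2972–2981 (2009)
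9. Jiang, T., Ravikumar, B.: Minimal NFA problems are hard. SIAM J. Comput. 22(6), 1117–1141 (1993)
10. Kameda, T., Weiner, P.: On the state minimization of nondeterministic finite automata. IEEE Trans. Comput. C-19(7), 617–627 (1970)
11. Kao, J.-Y., Rampersad, N., Shallit, J.: On NFAs where all states are final, initial, or both. Theor. Comput. Sci. 410, 5010–5021 (2009), arXiv:0808.2417
12. Kozen, D.: Lower bounds for natural proof systems. In: Proc. FOCS, pp. 254–266 (1977)
13. Kushilevitz, E., Nisan, N.: Communication Complexity. Cambridge University Press (1997)
14. Myers, R.S.R., Milius, S., Urbat, H.: Nondeterministic syntactic complexity. In: Proc. FoSSaCS (2021), arXiv:2101.03039
15. Myers, R.S.R., Urbat, H.: Syntactic minimization of nondeterministic finite automata. In: Proc. MFCS (2021), arXiv:2107.03229
16. Pin, J.-É.: Mathematical Foundations of Automata Theory. Lecture notes (2020)

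## A Appendix

We give the two proofs that were only sketched in Section 4.

### Proof of Proposition 4.7

(1) *Leaves.* The *profile* of a nonempty word $u\in C^*$ consists of its first letter, whether it is dirty, and the set $S_0(u)$. This set is $Q^h$ if $u$ is clean, and has at most $h$ elements otherwise. So there are at most $T=1+(m^h+1)^h$ profiles with a given first letter.

Suppose that $u$ and $v$ begin with $g$ and $g'$. Then $uv$ is dirty iff $u$ or $v$ is dirty or $g\neq g'$, and
$$S_0(uv)=S_0(u)\cap S_0(v)\cap S_0(gg').$$
Thus the profiles of $u$ and $v$ determine that of $uv$. Membership in $L$ depends on a nonempty leaf only through its profile. Hence words with the same profile are syntactically congruent.

Every profile is realized by a word of length at most $h+2$. For a clean word, keep the first letter. For a dirty word, keep the first letter and one different letter. These agree on at most $h$ points, and one further letter excludes each such point that is not in $S_0(u)$.

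(2) *Separators.* Let $b,b',b''$ be separators, where $b'$ has level $i$ and the other two have level at least $i$. We claim that
$$bb'b''\equiv_L bb''.$$
In any context, consider the maximal factor over $\Sigma_i$ containing this occurrence of $b'$. The two blocks adjacent to $b'$ are empty, and deleting $b'$ merges them into one empty block. The dirty blocks are unchanged, and so are the blocks and separators within their windows. So the factor keeps its set $S_i$, and remains clean or dirty. By induction the same holds for the enclosing factors at all higher levels. The nonempty leaves are unchanged too, which proves the claim.

If this rule cannot shorten a word of separators, then its levels form a strictly increasing sequence followed by a strictly decreasing one. Such a word has length at most $2h$.

(3) *Short representatives.* Let $x=u_0b_1u_1\cdots b_ru_r$ with $r\ge1$. In every context, the *inner* leaves $u_1,\dots,u_{r-1}$ remain leaves and $u_r$ remains a prefix of a leaf.

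Suppose that more than $2^h$ inner leaves are dirty, or that two nonempty words among $u_1,\dots,u_r$ begin with different colours. Then $x$ is accepted in every context. All such words form one class, represented by $bgbg'$ for a separator $b$ and colours $g\ne g'$.

Otherwise, a nonempty clean inner leaf may be erased as long as another of $u_1,\dots,u_r$ is nonempty. Indeed, $P_h$ and $L_{\mathrm{many}}$ do not distinguish clean leaves from empty ones, and the set of first letters of leaves stays the same. So we may assume that at most $2^h+1$ inner leaves are nonempty. The separators then form at most $2^h+2$ consecutive runs, and by (2) we may assume
$$r\le\rho:=2h(2^h+2).$$
Together with (1), this shows that every word is congruent to one of length at most $\rho+(\rho+1)(h+2)$.

(4) *Upper bound.* The words without separators fall into at most $1+KT$ classes. For the shortened words of (3), there are at most $(2h+1)^\rho$ choices of $b_1\cdots b_r$. If $u_1,\dots,u_r$ are all empty, there are at most $1+KT$ choices for the class of $u_0$.

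Otherwise the nonempty words among $u_1,\dots,u_r$ begin with a common colour $f$. There are $K$ choices for $f$, and then at most $T+1$ for the class of each of these $r$ words. We claim that, given these choices, the class of $x$ depends on $u_0$ only through

- (i) whether $u_0$ is empty, begins with $f$, or begins with another colour, and
- (ii) the profile of $fu_0$.

To see this, note that a context completes $u_0$ to a leaf $vu_0$. The word $v$ and (i) determine whether this leaf is empty, begins with $f$, or begins with another colour. In the last case the whole word lies in $L_{\mathrm{mix}}$. If the leaf begins with $f$, it has the same profile as $vfu_0$, which is determined by $v$ and (ii).

So $u_0$ contributes at most $3T$ possibilities, and
$$|\mathsf{syn}(L)|\le1+(1+KT)\big(1+(2h+1)^\rho\big)+3KT\,(2h+1)^\rho\,(T+1)^\rho.$$
Since $T\le m^{O(h^2)}$ and $m\ge2$, this is at most $Km^{e_h}$ for a suitable constant $e_h$.

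(5) *Lower bound.* Let $g\ne g'$ be colours, let $\bar g$ be the polynomial $g+1$, and let $b$ be a separator. The leaf $g\bar g$ is dirty and lies in no $P_0(s)$. By induction on $i$, a word over $\Sigma_i$ having this as its only dirty leaf lies in no $P_i(s)$. Hence $g\,b\,g\bar g\notin L$, whereas $g'\,b\,g\bar g\in L_{\mathrm{mix}}$. So the $K$ colours are pairwise incongruent.

(6) *Computation.* For fixed $h$, membership of $w$ in $L$ can be decided in time polynomial in $|w|$ and $q$, by computing the sets $S_i$ of its blocks level by level. By (3), every class has a representative of constant length, and there are polynomially many words of that length. Two words are congruent iff they behave alike in all contexts formed by two such words. So congruence is decidable in polynomial time. This yields the classes, the multiplication table, the classes of the letters, and the accepting set.

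(7) *Star-freeness.* Dirtiness and the languages $P_0(s)$, $L_{\mathrm{many}}$ and $L_{\mathrm{mix}}$ are first-order definable. A formula for $P_i(s)$ says that the word is clean, or quantifies the boundaries of a dirty block and its neighbours. In the latter case it takes a finite disjunction over paths of $A$ of length at most two, and relativizes the formulas of level $i-1$ to these blocks. So $L$ is first-order definable. ∎

### Proof of Theorem 4.9

We use the language $L$ and the choice of $q$ from the proof of Theorem 4.8, with $h$ to be fixed at the end. We take $q$ larger than a suitable constant depending on $h$.

(1) *The code.* Give each letter of $\Sigma$ a distinct name $c_1\cdots c_\beta$ of $\beta=1+(h+1)\log q$ bits. The first bit tells colours from separators. For a colour, the remaining bits are the coordinates of its coefficients in a basis of $\mathbb F_q$ over $\mathbb F_2$. Encode the letter by the word
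$$11\,0\,c_1\,0\,c_2\cdots0\,c_\beta\,0$$
of length $\Lambda=2\beta+3=O(\log q)$. This defines an injective morphism $\gamma\colon\Sigma^*\to\{0,1\}^*$. In an encoded word, the factor $11$ occurs exactly at the beginnings of codewords.

Put $L'=\gamma[L]$ and $n'=|\mathsf{syn}(L')|$. Since $L=\gamma^{-1}[L']$, we have $\mathrm{ns}(L')\ge\mathrm{ns}(L)$ and $n'\ge|\mathsf{syn}(L)|\ge q^{h+1}$.

(2) *The monoid.* The words that are not factors of encoded words lie in a single class. Every other word is a factor of one codeword, or has the form $x_0\gamma(w)x_1$, where $x_0$ is a suffix and $x_1$ a prefix of a codeword.

If $w$ is nonempty, every occurrence of $\gamma(w)$ in an encoded word is aligned with the codeword boundaries. For nonempty $w\equiv_Lw'$, it follows that
$$x_0\gamma(w)x_1\equiv_{L'}x_0\gamma(w')x_1.$$
Therefore $n'=O\big(\Lambda^2\,|\Sigma|^2\,|\mathsf{syn}(L)|\big)$, which is at most $q^{3h+5}$ for large $q$.

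To compute $\mathsf{syn}(L')$, build a dfa for $L'$ from $\mathsf{syn}(L)$ and the prefix tree of the code. Minimize it, and generate its transition monoid by repeatedly multiplying with the two letters. This takes time polynomial in $q$ and $n'$.

(3) *The gap.* If $A$ is not universal, then $\mathrm{ns}(L')\ge q^{h+1}\ge(n')^{(h+1)/(3h+5)}$.

If $A$ is universal, take the linear nfa of Proposition 4.5, which has at most $q^3$ states. For each ordered pair of states, replace the transitions between them by an automaton that reads a single codeword. For colours, it stores its position and the partial sums for the two linear forms $\lambda,\lambda'$, and tests membership in $R$ at the end. This is possible because both forms are additive in the bits of the name. For separators, it uses one path per codeword.

Each pair needs $O(\Lambda q^2)$ new states. So for large $q$,
$$\mathrm{ns}(L')=O(\Lambda q^8)\quad\text{and hence}\quad \mathrm{ns}(L')\le q^9\le(n')^{9/(h+1)}.$$
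It remains to choose $h$ with $9/(h+1)\le\varepsilon$ and $(h+1)/(3h+5)\ge1/3-\varepsilon$. ∎
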